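\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ese}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\SS{\mathbb S}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\RR{\mathcal R}
\def\T{\mathcal T}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The Stroock--Varadhan and Krylov uniqueness theorems with Lipschitz memory.\\
Application to path dependent random variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic differential equations in $\R^d$ whose uniformly elliptic
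diffusion matrix depends on time, on the present state and on a window of the
past trajectory. We prove existence and uniqueness in law when the matrix is
Lipschitz in the window, for the supremum norm, and merely uniformly
continuous, or of vanishing mean oscillation, in the present state. In
dimension one the dependence on the present state may be any Borel function.
Thus the uniqueness theorems of Stroock--Varadhan and Krylov remain true in the
presence of an arbitrary Lipschitz memory. In the one dimensional statement the
Lipschitz condition cannot be replaced by any H\"older condition of order less
than one. As an application, every square integrable path dependent random
variable is the sum of a constant and a stochastic integral.
\end{abstract}

[\textbf{2020 Math Subject Classification}:] 60H10, 34K50, 60G44, 60H30, 35K10.

\medskip
{\bf Key words and phrases} Window process, Martingale problem, Uniqueness in
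law, Calder\'on--Zygmund inequality, Martingale representation.

\section{Introduction}

Fix $\tau>0$ and let $B=C([-\tau,0];\R^d)$, with the supremum norm $\|\cdot\|$.
The {\bf window process} of a continuous process $X$ is the $B$-valued process
$X_t(\cdot)$ given by $X_t(y)=X_{t+y}$. Di Girolami and Russo \cite{DGR}
established Fukushima type decompositions for functionals of windows. They used
them to write path dependent random variables in the form
\begin{equation}\label{rep}
h=h_0+\int_0^T\xi_t\cdot dM_t ,
\end{equation}
where $M$ is the martingale part of $X$; see \cite{BLT} for later developments.
In their application $X$ is a Markov diffusion with differentiable
coefficients, and equations with functional dependence are indicated as a
further goal. For such equations it is already a problem to know whether
\eqref{rep} is possible at all. We consider
\begin{equation}\label{sde}
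dX_t=b(t,X_t(\cdot))\,dt+\sigma(t,X_t,X_t(\cdot))\,dW_t,\qquad X_0(\cdot)=\eta\in B .
\end{equation}
Throughout, $b$ and $a=\sigma\sigma^\top$ are bounded and Borel, and $a$ is
uniformly elliptic. The present state is displayed as a separate argument
because much less regularity will be required in it.

\begin{dfn}
Let $X$ be the canonical process on $\Omega=C([-\tau,\infty[;\R^d)$. A
{\bf solution} of \eqref{sde} is a probability on $\Omega$ under which
$X_0(\cdot)=\eta$ and $M_t=X_t-X_0-\int_0^tb(s,X_s(\cdot))ds$ is a martingale
with covariation matrix $\int_0^ta(s,X_s,X_s(\cdot))ds$. We denote by $(\F_t)$
the usual augmentation of the canonical filtration. A solution has the
{\bf representation property} if, for every $T$, each $h\in L^2(\F_T)$ satisfies
\eqref{rep} with a constant $h_0$ and a predictable $\xi$ such that
$\E\int_0^T|\xi_t|^2dt<\infty$.
\end{dfn}

\begin{rem}\label{remJS}
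A solution has the representation property if and only if it is an extreme
point of the convex set of solutions \cite[Theorem III.4.29]{JS}. Hence all
solutions have this property if and only if there is at most one solution.
\end{rem}

Uniqueness is known in the following general situations.
\begin{description}
\item[a)] $a$ is Lipschitz both in the state and in the window. This is It\^o's
theory, see \cite{IN}.
\item[b)] $a$ does not depend on the window and is continuous in the state,
uniformly in time. This is the theorem of Stroock and Varadhan \cite{SV}.
Vanishing mean oscillation is enough, by Krylov \cite{K07}.
\item[c)] $d=1$, and $a$ does not depend on the window and is only Borel. This
goes back to Krylov, see \cite{K69} and \cite[Exercise 7.3.3]{SV}.
\item[d)] $a$ is H\"older continuous of order larger than $1/2$ both in the state
and in the window. This is due to Kulik and Scheutzow \cite{KS}, in the
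autonomous case.
\end{description}
Smaller H\"older exponents have been reached when the memory has a special
finite dimensional form, such as a running maximum or a local time \cite{FL},
or an integral of the path \cite{BT}. For the stochastic heat equation with a
non-degenerate H\"older coefficient, see \cite{Han}.

Results a) and d) compare two nearby trajectories, and need a quantitative
modulus in the state. Results b) and c) rest on finite dimensional singular
integrals, which are not available on $B$. Neither method applies to
$\sigma=\ell(X_t)\,s(X_t(\cdot))$ with $\ell$ continuous and $s$ a general
Lipschitz functional. Moreover, two sufficient conditions for uniqueness need
not combine into one; \cite{BNP} gives an instance of this for McKean--Vlasov
equations. Our results are the following.

\begin{itemize}
\item Suppose that $a$ is Lipschitz in the window. Theorem \ref{main} and
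Corollary \ref{cormain} state that \eqref{sde} has exactly one solution if $a$
is uniformly continuous, or of vanishing mean oscillation, in the state. If
$d=1$, no condition in the state is needed. For bounded uniformly elliptic
coefficients this contains a), b) and c). The general hypothesis is that the
operators obtained by freezing the memory satisfy a Calder\'on--Zygmund
inequality.
\item Theorem \ref{counter} gives, for every $\beta<1$, a scalar equation with
two solutions whose coefficient is $\beta$-H\"older in the window. So c) and d)
cannot be combined, and the exponent $1$ in Theorem \ref{main} is optimal.
\item Under the hypotheses of Theorem \ref{main}, \eqref{rep} holds for every
square integrable $h$. Without drift, the conditional expectations of a bounded
continuous functional are continuous functions of time and of the window
(Proposition \ref{proprep}).
\end{itemize}
We do not decide whether exponents $\beta\in]1/2,1[$ suffice when $a$ is
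continuous in the state.

The proof observes $X$ at about $\delta^{-2}$ random times, between which it
moves by less than $\delta$. These observations determine the coefficient up to
an error of order $\delta$. Parabolic estimates then bound the error in the law
of the next observation by $O(\delta)$ in total variation, which is too large to
be summed. We need a quadratic bound, of $\chi^2$ type and of order $\delta^2$,
although the densities involved have no pointwise lower bound. Proposition
\ref{key} obtains it from the positivity of the laws associated with much
larger perturbations of the coefficient.

Several ingredients have earlier sources. Freezing a path along successive exit
times is used in \cite{ETZ}. Replacing a random coefficient by a conditional
expectation is the mimicking device of Krylov and Gy\"ongy \cite{Gy}. The
positivity argument is an integrated form of Glaeser's inequality
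$f'^2\le 2f\sup|f''|$ for $f\geq0$ \cite{Gl}. Summing squared errors to get
uniqueness for a process with memory is the principle of \cite{JO}. The
counterexample carries a sign out of the initial instant, in the manner of
\cite{Ts}, by means of majority votes, as in \cite{BK}.

Section \ref{pre} collects the analytic tools. Section \ref{one} proves the
estimate for one observation, and Section \ref{uni} deduces uniqueness. The
counterexample is built in Section \ref{opt}, and Section \ref{last} returns to
\eqref{rep}.

\section{Preliminaries}\label{pre}

For symmetric matrices we write $A:H=\mathrm{Tr}(AH)$ and $|A|^2=A:A$. For
$\Lambda\geq1$, $\SS_\Lambda$ is the set of symmetric $d\times d$ matrices with
eigenvalues in $[\Lambda^{-1},\Lambda]$. We set
\[
L_A=\partial_t+\tfrac12A(t,z):D^2,\qquad
Q_r(t,z)=\{(s,y):|s-t|<r^2,\ |y-z|<r\},
\]
and $\|g\|_{p,Q}=(|Q|^{-1}\int_Q|g|^p)^{1/p}$. The space $W^{1,2}_p$ consists of
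the $u$ with $u,\partial_tu,Du,D^2u\in L^p$. Martingales are taken cadlag. A
continuous $\R^d$-valued martingale $Y$, on any filtered space, is called
{\bf $\Lambda$-elliptic with rate $\alpha$} if its covariation matrix is
$\int_0^\cdot\alpha_tdt$, with $\alpha$ progressive and $\SS_\Lambda$-valued. We
use three results of Krylov \cite[Sections 2.2, 2.3, 2.10 and 2.6]{K80}.

\begin{prop}\label{kry}
Let $Y$ be a $\Lambda$-elliptic martingale.
\begin{enumerate}
\item For every finite stopping time $\theta$, every $r>0$ and every Borel $g\geq0$,
\[
\E\Big[\int_\theta^{\theta+r^2}g(t,Y_t)dt\,\Big|\,\F_\theta\Big]
\le C(d,\Lambda)\,r^{d/(d+1)}\|g\|_{L^{d+1}} .
\]
\item If $O$ is open and $u\in W^{1,2}_{d+1,\rm loc}(O)$ is continuous, It\^o's
formula holds for $u(t,Y_t)$ until the exit from any compact subset of $O$. The
stopped stochastic integral is a square integrable martingale.
\item For every Borel $A:\R^{1+d}\to\SS_\Lambda$ and every starting point there
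is a martingale $Y'$ with rate $A(t,Y'_t)$.
\end{enumerate}
\end{prop}

\begin{dfn}\label{defR}
Let $d+1<p<\infty$. A Borel map $A:\R^{1+d}\to\SS_\Lambda$ belongs to
$\RR(\Lambda,p,C_0,r_0)$ if it is the a.e.\ limit of smooth maps
$A_n:\R^{1+d}\to\SS_\Lambda$ such that
\begin{equation}\label{cz}
\|D^2u\|_{L^p}\le C_0\|L_{A_n}u\|_{L^p}
\end{equation}
for all $n$ and all smooth $u$ with compact support in some cylinder
$Q_{r_0}(t,z)$.
\end{dfn}

\begin{ese}\label{exR}
In both cases below one takes for $A_n$ the mollifications of $A$, which satisfy
the same hypotheses as $A$.
\begin{enumerate}
\item Suppose that, for some function $\omega$ with $\omega(0+)=0$,
\begin{equation}\label{vmo}
|V|^{-2}\int_V\int_V|A(t,z)-A(t,z')|\,dz\,dz'\le\omega(r)
\end{equation}
for every $t$ and every ball $V$ of radius at most $r$. Then \eqref{cz} holds
for any $p$, with $C_0,r_0$ depending only on $d,\Lambda,p,\omega$, by
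\cite{K07}; see also \cite[Chapter 6]{K08}.
\item Let $d=1$ and let $A$ be Borel. Denote by $k_p$ the $L^p$ norm of the
Fourier multiplier $L_\Lambda u\mapsto\frac\Lambda2D^2u$. We have $k_2\le1$ by
Plancherel's identity, and $k_4<\infty$ by the classical estimate for the heat
operator. By the Riesz--Thorin theorem there is $p>2$ with
$k_p(1-\Lambda^{-2})<1$. Since
$L_\Lambda u=L_{A_n}u+(1-A_n/\Lambda)\frac\Lambda2D^2u$, inequality \eqref{cz}
follows, for every $r_0$, with $p,C_0$ depending only on $\Lambda$.
\end{enumerate}
\end{ese}

\begin{rem}\label{remR}
Let $A\in\RR(\Lambda,p,C_0,r_0)$.
\begin{enumerate}
\item The map $A(t_0+\delta^2t,z_0+\delta z)$ belongs to
$\RR(\Lambda,p,C_0,r_0/\delta)$.
\item If $A'$ is Borel and symmetric, and
$|A'-A|\le\e_0:=\min\{1/(2\Lambda),1/C_0\}$, then
$A'\in\RR(2\Lambda,p,2C_0,r_0)$. Indeed one adds to $A_n$ a mollification of
$A'-A$ and absorbs the new term in the left-hand side of \eqref{cz}.
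\item By the usual cut-off and interpolation argument
\cite[Section 5.2]{K08}, \eqref{cz} implies that, for $2r\le r_0$ and $u$ smooth
in $Q_{2r}$,
\begin{equation}\label{int}
r^2\|D^2u\|_{p,Q_r}\le C\Big(r^2\|L_{A_n}u\|_{p,Q_{2r}}+\sup_{Q_{2r}}|u|\Big),
\end{equation}
where $C=C(d,\Lambda,p,C_0)$.
\end{enumerate}
\end{rem}

The next lemma adapts Krylov's compactness argument to windows.

\begin{lem}\label{comp}
Let $b=0$. Let $a_n,a$ be Borel and $\SS_\Lambda$-valued, with a modulus of
continuity in the window which does not depend on $n,t,z$. Suppose that
$a_n(\cdot,\cdot,\gamma)\to a(\cdot,\cdot,\gamma)$ in $L^1_{\rm loc}$ for each
$\gamma\in B$, and that $\eta_n\to\eta$. If $\P_n$ is a solution for
$(a_n,\eta_n)$, then $(\P_n)$ is tight and every limit point $\P$ is a solution
for $(a,\eta)$. In particular a solution for $(a,\eta)$ exists.
\end{lem}

\begin{proof}
Tightness follows from the bound on $a_n$. The inequality in Proposition
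\ref{kry}.1, with $\theta=0$ and after taking expectations, passes to $\P$ for
continuous $g$, hence for Borel $g$.

Fix $T,\e>0$. There is a compact $\mathcal K\subset B$ which contains all the
windows up to time $T$, with probability at least $1-\e$ under each $\P_n$ and
under $\P$. Take a finite continuous partition of unity $(\psi_j)$ on
$\mathcal K$, with $\sum\psi_j\le1$ on $B$, subordinate to small balls with
centres $\gamma_j$. If the balls are small enough, then
$|a_n-\sum_j\psi_j\,a_n(\cdot,\cdot,\gamma_j)|\le\e$ for windows in $\mathcal K$,
and the same holds for $a$. Approximate each $a(\cdot,\cdot,\gamma_j)$ closely in
$L^{d+1}_{\rm loc}$ by a continuous $\SS_\Lambda$-valued $g_j$, and set
$\tilde a=\sum_j\psi_jg_j$. Krylov's inequality gives, along the canonical
process,
\[
\limsup_n\E_n\int_0^T|a_n-\tilde a|\,dt+\E\int_0^T|a-\tilde a|\,dt\le C(d,\Lambda,T)\,\e .
\]
Since $\tilde a$ is bounded and continuous and $\e$ is arbitrary, the martingale
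identities pass to the limit.

For existence, let $a_n$ be the mollification of $a$ in $z$. It is bounded and
continuous in the path, so a solution $\P_n$ exists \cite[Section 6.1]{SV}.
\end{proof}

\section{Elliptic martingales observed at a killing time}\label{one}

In this section constants depend only on $d,\Lambda,p,C_0$.

\subsection{Some preliminary results on the killed process}

Let $U$ be the open unit ball and $O=\R\times U$. Set $c(z)=(1-|z|^2)^{-2}$ on
$U$ and $c=\infty$ elsewhere. For $z\in U$ put $r(z)=(1-|z|)/4$ and
$Q(t,z)=Q_{r(z)}(t,z)$. On this cylinder we have
\begin{equation}\label{csize}
r(z)^{-2}/100\le c\le r(z)^{-2}/9 .
\end{equation}
For a function $g$ on $O$ we define
\[
\|g\|_*=\sup_{(t,z)\in O}\|g\|_{p,Q(t,z)}\le\|g\|_\infty .
\]
Let $Y$ be an elliptic martingale starting from a point of $U$. Let $\mathbf e$
be a standard exponential variable, independent of the filtration of $Y$. We set
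\[
\Gamma_t=\int_0^tc(Y_s)ds,\qquad\zeta=\inf\{t:\Gamma_t\geq\mathbf e\},\qquad Z=(\zeta,Y_\zeta).
\]
We call $\zeta$ the {\bf killing time} of $Y$.

\begin{lem}\label{kill}
Let $Y$ be $\Lambda$-elliptic. Almost surely $\zeta<\infty$ and $Y$ stays in $U$
on $[0,\zeta]$. With $q=p/(d+1)>1$, we have
\begin{equation}\label{kq}
\big(\E|g(Z)|^q\big)^{1/q}\le C\|g\|_* .
\end{equation}
If $Y_0=0$, then $\E[\zeta\wedge1]\geq1/C$.
\end{lem}

\begin{proof}
Let $\theta_0=0$, and let $\theta_{j+1}$ be the first time after $\theta_j$ at
which $(t,Y_t)$ leaves $Q(\theta_j,Y_{\theta_j})$. Put $r_j=r(Y_{\theta_j})$.
Either $\theta_{j+1}-\theta_j=r_j^2$ or $|Y_{\theta_{j+1}}-Y_{\theta_j}|=r_j$, so
\begin{equation}\label{dur}
r_j^2\le(1+d\Lambda)\,\E[\theta_{j+1}-\theta_j\,|\,\F_{\theta_j}].
\end{equation}
By \eqref{csize}, the increment $\Gamma_{\theta_{j+1}}-\Gamma_{\theta_j}$ is at
most $1/9$, and its conditional mean is bounded below. Hence there is $\kappa<1$
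such that $\P(\zeta>\theta_j)=\E\, e^{-\Gamma_{\theta_j}}\le\kappa^j$. This
proves the first assertion. It also shows that, for every progressive $V\geq0$,
\begin{equation}\label{dens}
\E V_\zeta=\sum_{j\geq0}\E\int_{\theta_j}^{\theta_{j+1}}V_t\,e^{-\Gamma_t}c(Y_t)\,dt .
\end{equation}
Take $V_t=|g(t,Y_t)|^q$. We apply Proposition \ref{kry}.1, conditionally on
$\F_{\theta_j}$, to $|g|^q$ restricted to $Q(\theta_j,Y_{\theta_j})$. With
\eqref{csize}, it bounds the $j$-th term by $C\kappa^j\|g\|_*^q$, and \eqref{kq}
follows. Finally, if $Y_0=0$, then $\E[\zeta\wedge1]\geq e^{-1/9}\E\theta_1$,
and we use \eqref{dur}.
\end{proof}

In particular the law of $Z$ is absolutely continuous.

\begin{lem}\label{res}
Let $A\in\RR(\Lambda,p,C_0,1)$ and $\|g\|_*<\infty$. There is a continuous
$u_g\in W^{1,2}_{p,\rm loc}(O)$ such that $L_Au_g=c(u_g-g)$ and, with
$Sg:=D^2u_g/(2c)$,
\[
\|u_g\|_\infty+\|Sg\|_*\le C\|g\|_* .
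\]
\end{lem}

\begin{proof}
Truncating and mollifying, we find $g_n\in C^\infty_c(O)$ with $g_n\to g$ in
$L^p_{\rm loc}$ and $\|g_n\|_*\le2\|g\|_*$. Let $O_n$ be cylinders, relatively
compact in $O$ and increasing to $O$, such that $O_n$ contains the support of
$g_n$. Let $u_n$ be the smooth solution of $L_{A_n}u_n=c(u_n-g_n)$ in $O_n$ with
zero terminal and lateral data. The Feynman--Kac formula, \eqref{dens} and
\eqref{kq} give $|u_n|\le C\|g\|_*$.

Fix $(t,z)\in O$ and let $r=r(z)$. On $Q_{2r}(t,z)$ we have $c\le r^{-2}$. This
cylinder is covered by a bounded number of cylinders $Q(t',z')$ of comparable
size. So \eqref{int} gives $r^2\|D^2u_n\|_{p,Q(t,z)}\le C\|g\|_*$ for large $n$.
By the equation, $(u_n)$ is bounded in $W^{1,2}_{p,\rm loc}(O)$. Since $p>d+1$, a
subsequence converges locally uniformly, and weakly in that space. As $A_n\to A$
boundedly a.e., the limit solves the equation. The bounds pass to the limit.
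\end{proof}

We fix one such $u_g$ for each $g$; linearity in $g$ will not be needed.

\begin{lem}\label{ito}
In the setting of Lemma \ref{res}, let $Y$ be any elliptic martingale with rate
$\alpha$ and $Y_0=0$. Let $N$ be a bounded martingale with $[N,Y]=0$. Then
\begin{equation}\label{id}
\E[N_\zeta\,g(Z)]=\E[N_0]\,u_g(0,0)+\E\big[N_\zeta\,(\alpha_\zeta-A(Z)):Sg(Z)\big].
\end{equation}
\end{lem}

\begin{proof}
Up to time $\theta_j$, the process $(t,Y_t)$ stays in a deterministic compact
subset of $O$. Proposition \ref{kry}.2 gives there
\[
d\big(e^{-\Gamma}u_g\big)=e^{-\Gamma}c\,\big[-g+(\alpha-A):Sg\big]dt+e^{-\Gamma}Du_g\cdot dY .
\]
The stochastic integral is orthogonal to $N$. Therefore
\[
\E\big[N_{\theta_j}e^{-\Gamma_{\theta_j}}u_g(\theta_j,Y_{\theta_j})\big]
=\E[N_0]u_g(0,0)+\E\int_0^{\theta_j}Ne^{-\Gamma}c\,\big[-g+(\alpha-A):Sg\big]dt .
\]
The left-hand side tends to $0$ as $j\to\infty$. We conclude by \eqref{dens},
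\eqref{kq} and dominated convergence.
\end{proof}

\subsection{On the information carried by one observation}

The following estimate is the main step of the paper.

\begin{prop}\label{key}
Let $A\in\RR(\Lambda,p,C_0,1)$ and $0<\e\le\e_0$. Let $Y$ be a $\Lambda$-elliptic
martingale with $Y_0=0$, whose rate satisfies $|\alpha_t-A(t,Y_t)|\le\e$ for
a.e.\ $t$ before the exit from $U$. Let $N$ be a martingale with $|N|\le1$,
$\E N_0=0$ and $[N,Y]=0$. Then
\begin{equation}\label{keyeq}
\E\Big[\big(\E[N_\zeta\,|\,Z]\big)^2\Big]\le C\e^2\big(\E|N_\zeta|\big)^\rho,
\qquad\rho=\frac12\Big(1-\frac{d+1}p\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $\mu$ be the law of $Z$, and write $\mu(g)=\int g\,d\mu$. Put
$\vartheta=\E|N_\zeta|$; we may suppose $0<\vartheta\le1$.

\emph{Step 1: projection of the rate.} Choose Borel symmetric matrix fields
$A',H$ on $\R^{1+d}$ and a Borel function $s$ such that
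\[
A'(Z)=\E[\alpha_\zeta|Z],\qquad
H(Z)=\frac{\E[N_\zeta(\alpha_\zeta-A'(Z))|Z]}{2\e},\qquad
s(Z)=\frac{\E[N_\zeta|Z]}{2\e}.
\]
We may arrange that $|A'-A|\le\e$ and $|H|\le1$ everywhere. Moreover
$\mu(|H|)\le\vartheta$. We have to prove that $\mu(s^2)\le C\vartheta^\rho$.

By Remark \ref{remR}.2, Lemmas \ref{res} and \ref{ito} apply to $A'$. From now on
$u_g$ and $S$ refer to $A'$. Set $\T g=H:Sg$, so that $\|\T g\|_*\le C\|g\|_*$.
Formula \eqref{id}, used first with the constant martingale $1$ and then with
$N$, gives
\begin{equation}\label{two}
\mu(g)=u_g(0,0),\qquad\mu(sg)=\mu(\T g).
\end{equation}
Since $1-1/q=2\rho$ and $|H|\le1$, H\"older's inequality and \eqref{kq} give
$|\mu(\T g)|\le C\vartheta^{2\rho}\|g\|_*$. Consequently
\begin{equation}\label{small}
\mu(|s|)\le C\vartheta^{2\rho},\qquad|\mu(\T^2g)|\le C\vartheta^{2\rho}\|g\|_\infty .
\end{equation}

\emph{Step 2: perturbations of order one.} For $|\lambda|\le1/(4\Lambda)$ the
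field $A'+\lambda H$ takes values in $\SS_{4\Lambda}$. By Proposition
\ref{kry}.3 there is a martingale $Y^\lambda$ starting from $0$ with rate
$(A'+\lambda H)(t,Y_t^\lambda)$. Let $\mu_\lambda$ be the joint law of its
killing time and of its position at that time. By \eqref{id} and \eqref{two},
\[
\mu_\lambda(g)=\mu(g)+\lambda\mu_\lambda(\T g)\qquad\text{whenever }\|g\|_*<\infty .
\]
We apply this to $g$, $\T g$ and $\T^2g$, and bound $\mu_\lambda(\T^3g)$ by
\eqref{kq}. With $\nu(g):=\mu(\T^2g)$ we obtain
\begin{equation}\label{exp}
\big|\mu_\lambda(g)-\mu(g)-\lambda\mu(sg)-\lambda^2\nu(g)\big|\le C|\lambda|^3\|g\|_\infty .
\end{equation}
Thus $\nu$ is the limit, as $\lambda\to0$, of
$(\mu_\lambda+\mu_{-\lambda}-2\mu)/(2\lambda^2)$, uniformly over
$\|g\|_\infty\le1$. Hence it is a finite signed measure. By \eqref{small},
$|\nu|(O)\le C\vartheta^{2\rho}$.

\emph{Step 3: positivity.} For an integer $j$ with $2^j\geq8\Lambda$, let
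$E_j^\pm=\{2^j<\pm s\le2^{j+1}\}$. Take $g=1_{E_j^\pm}$ and
$\lambda=\mp2^{1-j}$ in \eqref{exp}. Then $\lambda s\le-2$ on $E_j^\pm$, while
$\mu_\lambda(g)\geq0$. It follows that
\[
\mu(E_j^\pm)\le4^{1-j}|\nu|(E_j^\pm)+C8^{-j},
\qquad\text{whence}\qquad
\int_{E_j^\pm}s^2d\mu\le16|\nu|(E_j^\pm)+C2^{-j}.
\]
The sets $E_j^\pm$ are disjoint. Summing over $j\geq J$, where $2^J\geq8\Lambda$,
we get
\[
\mu(s^2)\le2^J\mu(|s|)+16|\nu|(O)+C2^{-J}.
\]
We choose $2^J$ between $8\Lambda\vartheta^{-\rho}$ and
$16\Lambda\vartheta^{-\rho}$ and use \eqref{small}. This gives
$\mu(s^2)\le C\vartheta^\rho$.
\end{proof}

\section{Uniqueness in law with Lipschitz memory}\label{uni}

\begin{thm}\label{main}
Let $a:\R_+\times\R^d\times B\to\SS_\Lambda$ be Borel, and let $b$ be bounded and
Borel. Assume the following.
\begin{description}
\item[H1] There is $K>0$ such that
$|a(t,z,\gamma)-a(t,z,\gamma')|\le K\|\gamma-\gamma'\|$ for all $t,z,\gamma,\gamma'$.
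\item[H2] There are $p>d+1$, $C_0$ and $r_0$ such that, for every $x\in\Omega$,
the frozen coefficient $a^x(t,z)=a(t,z,x_t(\cdot))$ is the restriction to
$t\geq0$ of an element of $\RR(\Lambda,p,C_0,r_0)$.
\end{description}
Then \eqref{sde} has exactly one solution for every $\eta\in B$.
\end{thm}

Extending $a^x$ by the identity matrix for $t<0$ and using Example \ref{exR}, we
obtain the results announced in the introduction.

\begin{cor}\label{cormain}
Let $a$ be Borel and $\SS_\Lambda$-valued, let $b$ be bounded and Borel, and
assume {\bf H1}. Then \eqref{sde} has exactly one solution in each of the
following cases.
\begin{enumerate}
\item $|a(t,z,\gamma)-a(t,z',\gamma)|\le\omega(|z-z'|)$ for some modulus of
continuity $\omega$.
\item More generally, the maps $a(\cdot,\cdot,\gamma)$ satisfy \eqref{vmo} with
a common $\omega$.
\item $d=1$.
\end{enumerate}
\end{cor}

The theorem will follow from the next statement.

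\begin{prop}\label{orth}
Assume {\bf H1}, {\bf H2} and $b=0$, and let $\P$ be a solution. If $N$ is an
$(\F_t)$-martingale with $|N|\le1$, $\E N_0=0$ and $[N,X]=0$, then $N=0$.
\end{prop}

\begin{proof}
Fix $T>0$ and $0<\delta\le\min\{1,r_0,\e_0/(2K)\}$. Constants may now depend on
$K$ and $T$, but not on $\delta$.

\emph{Step 1: the observations.} Enlarge the space by independent standard
exponential variables $\mathbf e_0,\mathbf e_1,\dots$, independent of $X$. Put
$T_0=0$. Given $T_i$, let
\[
Y^i_t=\delta^{-1}(X_{T_i+\delta^2t}-X_{T_i}),\qquad T_{i+1}=T_i+\delta^2\zeta_i ,
\]
where $\zeta_i$ is the killing time of $Y^i$ built with $\mathbf e_i$. The $T_i$
are stopping times of the filtration obtained by adding all the $\mathbf e_j$ to
$\F_0$, and $X$ and $N$ remain martingales in that filtration. Set
\[
\G_i=\sigma(T_j,X_{T_j};\,j\le i),\qquad m_i=\E[N_\infty|\G_i]=\E[N_{T_i}|\G_i].
\]
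Then $(m_i)$ is a martingale and $m_0=0$.

Let $\bar X^i\in\Omega$ be the path which equals $\eta$ on $[-\tau,0]$,
interpolates linearly the points $(T_j,X_{T_j})_{j\le i}$, and is constant after
$T_i$. It is $\G_i$-measurable. By Lemma \ref{kill}, $X$ stays within $\delta$ of
$X_{T_j}$ on each $[T_j,T_{j+1}]$. Hence
\begin{equation}\label{tube}
|X_t-\bar X^i_t|\le2\delta
\end{equation}
for all $t$ up to the first time after $T_i$ at which $|X_t-X_{T_i}|=\delta$.

\emph{Step 2: one increment.} We work under a regular conditional law given
$\G_i$. The martingale properties of processes started at $T_i$ are preserved
under almost every such law, since they amount to countably many identities. So
$Y^i$ is $\Lambda$-elliptic, and $N^i_t=(N_{T_i+\delta^2t}-m_i)/2$ is a centred
martingale with $|N^i|\le1$ and $[N^i,Y^i]=0$. The variable $\mathbf e_i$ is
independent of $(Y^i,N^i)$. The field
\[
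A(t,z)=a^{\bar X^i}(T_i+\delta^2t,X_{T_i}+\delta z)
\]
is now deterministic. It belongs to $\RR(\Lambda,p,C_0,1)$ by {\bf H2} and Remark
\ref{remR}.1. By {\bf H1} and \eqref{tube}, the rate of $Y^i$ differs from
$A(t,Y^i_t)$ by at most $2K\delta$ before the exit from $U$. Since
$\G_{i+1}=\G_i\vee\sigma(\zeta_i,Y^i_{\zeta_i})$, Proposition \ref{key} gives
\begin{equation}\label{step}
\E\big[(m_{i+1}-m_i)^2\,\big|\,\G_i\big]
\le C\delta^2\,\E\big[|N_{T_{i+1}}-m_i|\,\big|\,\G_i\big]^\rho .
\end{equation}

\emph{Step 3: summation.} Let $\iota=\min\{i:T_i\geq T\}$, which is a
$(\G_i)$-stopping time. Put $\Delta_i=(T_{i+1}-T_i)\wedge\delta^2$. By Lemma
\ref{kill}, the conditional mean of $\Delta_i$, given the past at time $T_i$ and
$\mathbf e_0,\dots,\mathbf e_{i-1}$, is at least $\delta^2/C$. The intervals
$[T_i,T_i+\Delta_i[$ are disjoint. So, for every bounded cadlag $(\F_t)$-adapted
$V\geq0$,
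\begin{equation}\label{riem}
\delta^2\,\E\sum_{i<\iota}V_{T_i}\le C\,\E\sum_{i<\iota}V_{T_i}\Delta_i
\le C\,\E\int_0^{T+1}\sup_{(t-\delta^2)^+\le s\le t}V_s\,dt .
\end{equation}
As $\delta\to0$, the right-hand side tends to $C\,\E\int_0^{T+1}V_t\,dt$. The
choice $V=1$ gives $\delta^2\E\iota\le C$. From \eqref{step} and H\"older's
inequality we deduce
\begin{equation}\label{sum}
\E m_\iota^2=\E\sum_{i<\iota}(m_{i+1}-m_i)^2\le C\,\big(I_1(\delta)+I_2(\delta)\big)^\rho,
\end{equation}
where
\[
I_1(\delta)=\delta^2\,\E\sum_{i<\iota}|N_{T_{i+1}}-N_{T_i}|,\qquad
I_2(\delta)=\delta^2\,\E\sum_{i<\iota}|N_{T_i}-m_i| .
\]
Since $\E\sum_i(N_{T_{i+1}}-N_{T_i})^2\le1$, the Cauchy--Schwarz inequality gives
$I_1(\delta)\le\delta^2(\E\iota)^{1/2}\le C\delta$.

For $I_2$ we use that $N$ is adapted to the filtration of $X$. Given $\e>0$, there
is a finite sum $\Psi_t(x)=\sum_j\psi_j(x)1_{[s_j,s_{j+1}[}(t)$, where $\psi_j$
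is a bounded Lipschitz function of the restriction of $x$ to $[-\tau,s_j]$, such
that
\[
\E\int_0^{T+1}|N_t-\Psi_t(X)|\,dt\le\e .
\]
Indeed it suffices to take a fine grid and to approximate each $N_{s_j-}$ in
$L^1$. The variable $\Psi_{T_i}(\bar X^i)$ is $\G_i$-measurable. By \eqref{tube}
it differs from $\Psi_{T_i}(X)$ by at most $C_\Psi\delta$. Therefore
\[
\E\big[|N_{T_i}-m_i|\,\big|\,\G_i\big]
\le2\,\E\big[|N_{T_i}-\Psi_{T_i}(X)|\,\big|\,\G_i\big]+2C_\Psi\delta .
\]
Inequality \eqref{riem} with $V=|N-\Psi(X)|$ now gives
$\limsup_{\delta\to0}I_2(\delta)\le C\e$. Hence $I_2(\delta)\to0$, and
$\E m_\iota^2\to0$ by \eqref{sum}.

\emph{Step 4: conclusion.} Let $\Phi$ be a bounded Lipschitz function of the path
on $[-\tau,T]$. Since $\bar X^\iota$ is $\G_\iota$-measurable, \eqref{tube} gives
\[
\E[N_\infty\Phi(X)]=\E[m_\iota\Phi(\bar X^\iota)]+O(\delta)\longrightarrow0 .
\]
The left-hand side does not depend on $\delta$, so it vanishes. As $T$ and $\Phi$
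are arbitrary, $N_\infty=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Girsanov's transformation is a bijection between the solutions with drift $b$
and those without drift \cite[Section 6.4]{SV}. So we may suppose $b=0$.
Existence follows from Lemma \ref{comp}. Let $\P^1,\P^2$ be two solutions. Then
$\P=(\P^1+\P^2)/2$ is a solution. Under $\P$, the martingale
$N_t=\E[d\P^1/d\P\,|\,\F_t]-1$ is centred and bounded by $1$. Since $X$ is a
martingale under both $\P$ and $\P^1$, we have $[N,X]=0$. Proposition \ref{orth}
gives $\P^1=\P$, hence $\P^1=\P^2$.
\end{proof}

\section{About the optimality of the Lipschitz condition}\label{opt}

\begin{thm}\label{counter}
Let $d=1$ and $0<\beta<1$. There are constants $\Lambda,K$ and a Borel function
$a$ with values in $[1/2,\Lambda]$ such that
\[
|a(t,z,\gamma)-a(t,z,\gamma')|\le K\|\gamma-\gamma'\|^\beta
\qquad\text{for all }t,z,\gamma,\gamma',
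\]
and such that \eqref{sde}, with $b=0$ and $\eta=0$, has two different solutions.
\end{thm}

\begin{rem}
Hypothesis {\bf H2} holds for this coefficient, by Example \ref{exR}.2. The rough
dependence on the state is used to keep the process away from a lattice at
prescribed times. A very small change of the coefficient can then be detected
by a count which is insensitive to small displacements of the path.
\end{rem}

\subsection{A periodic coefficient}

Fix an integer $m\geq1$ with $\beta(2m+3/2)\le2m-1$, and let $\Lambda=24m^3$. In
this section constants depend only on $m$. Define $A(t,z)$, of period $1$ in both
variables, by setting for $t\in[0,1[$
\[
A(t,z)=\begin{cases}\Lambda&\text{if }t\geq1/2\text{ and }\dist(z,\Z)\le4m\sqrt{1-t},\\
1&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{avoid}
If $Y$ is a martingale with rate $A(t,Y_t)$ on $[1/2,1]$, then
$\P(\dist(Y_1,\Z)\le\kappa)\le C\kappa^{2m}$ for $0<\kappa\le1/2$.
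\end{lem}

\begin{proof}
Let $F(y)=1+2m(1-y^2)$ for $|y|\le1$ and $F(y)=e^{-4m(|y|-1)}$ for $|y|\geq1$.
This function has a Lipschitz derivative. Put $s=1-t$, $y=z/(4m\sqrt s)$ and
$V(t,z)=s^{-m}F(y)$. For $1/2\le t<1$ and $|z|<1/2$,
\[
s^{m+1}L_AV=mF+\tfrac12yF'+\frac{A}{32m^2}F'' .
\]
If $|y|<1$, the right-hand side is at most $m(1+2m)-\Lambda/(8m)\le0$. If
$|y|>1$, it equals $(m-2m|y|+1/2)F\le0$.

Let $\varphi\geq0$ be smooth, equal to $1$ on $[-1/4,1/4]$ and supported in
$]-1/2,1/2[$. Let $\tilde V$ be the extension of $\varphi V$ with period $1$ in
$z$. Since $V$ and $\partial_zV$ are bounded for $|z|\geq1/4$, we have
$L_A\tilde V\le C$. By It\^o's formula,
$\E\tilde V(1-\kappa^2,Y_{1-\kappa^2})\le C$.

Let $R=\dist(Y_{1-\kappa^2},\Z)$. As $F(y)\geq e^{-4m|y|}$, we obtain
\[
\E\,e^{-R/\kappa}\le C\kappa^{2m}+e^{-1/(4\kappa)}\le C\kappa^{2m}.
\]
The event $\dist(Y_1,\Z)\le\kappa$ forces $|Y_1-Y_{1-\kappa^2}|\geq R-\kappa$. By
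the exponential martingale inequality, its conditional probability given
$\F_{1-\kappa^2}$ is at most $2e^{1+\Lambda/2}e^{-R/\kappa}$. The result follows.
\end{proof}

By c) of the introduction, $A$ determines a unique strong Markov process. Let
$\Pi_{s,t}$ be its transition operators, and let $\Pi=\Pi_{0,1}$. They preserve
the bounded \emph{antiperiodic} functions, that is, those with $f(z+1)=-f(z)$.
On such functions the heat operator $\Pi_{0,1/2}$ is a strict contraction for
the supremum norm, because two Gaussian laws with the same variance are not
singular. So, with $\chi(z)=\operatorname{sign}(\sin\pi z)$, the function
$f=\sum_{n\geq0}\Pi^n\chi$ is bounded and antiperiodic, and
\begin{equation}\label{poisson}
f-\Pi f=\chi .
\end{equation}
On $[0,1/4]\times\R$ the function $w(t,\cdot)=\Pi_{t,1}f$ solves the backward heat
equation, and all its derivatives are bounded.

We claim that $D^2w(0,\cdot)\not\equiv0$. Otherwise $\Pi f$ is affine and
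antiperiodic, hence zero. Then $f=\chi$ and $\Pi\chi=0$. But $A$ is even and
$\chi$ is odd about each integer. By the strong Markov property, $\Pi\chi(1/2)$
is therefore the probability of avoiding $\Z$ up to time $1$. This probability is
positive, since the process is a Brownian motion run at speed at most $\Lambda$.
The claim follows.

Let $G$ have period $1$ in $t$, vanish for $1/4<t<1$, and equal $D^2w/\sup|D^2w|$
on $[0,1/4]\times\R$, the supremum being taken over that set.

\begin{lem}\label{read}
There is $\e_1\in]0,1/2]$ with the following property. For every $n\geq1$ and
$0<\kappa\le1/2$ there is $\psi:\R^n\to[-1,1]$, Lipschitz with constant
$2/\kappa$ for the maximum norm, such that
\[
\P\big(|v|=1,\ \psi(Y_1,\dots,Y_n)\ne v\big)\le C\e^{-1}\big(n^{-1/2}+\kappa^{2m}\big)
\]
whenever $0<\e\le\e_1$, $v\in[-1,1]$ is $\F_0$-measurable, and $Y$ is a
martingale with rate $(A+\e vG)(t,Y_t)$ on $[0,n]$.
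\end{lem}

\begin{proof}
Let $\chi^\pm(z)=\chi(z)$ if $\dist(z,\Z)>\kappa$, and $\chi^\pm(z)=\pm1$
otherwise. If $|z-z'|\le\kappa$, then $\chi^-(z)\le\chi^+(z')$. So the sets
\[
D^+=\Big\{y\in\R^n:\sum_i\chi^-(y_i)>0\Big\},\qquad
D^-=\Big\{y\in\R^n:\sum_i\chi^+(y_i)<0\Big\}
\]
are at distance at least $\kappa$ for the maximum norm. We take
$\psi=1-2\min\{1,\dist(\cdot,D^+)/\kappa\}$, which equals $\pm1$ on $D^\pm$. (For
$\kappa=1/2$ the sets are empty and we take $\psi=0$.)

On $[i+1/4,i+1]$ the rate is $A$. On $[i,i+1/4]$ we apply It\^o's formula to $w$.
This gives
\[
\E[f(Y_{i+1})|\F_i]=\Pi f(Y_i)+\e vq_i,\qquad
q_i=\tfrac12\,\E\Big[\int_0^{1/4}(G\,D^2w)(t,Y_{i+t})dt\,\Big|\,\F_i\Big].
\]
The function $G\,D^2w$ is nonnegative, periodic in $z$, Lipschitz and not
identically zero on $[0,1/4]\times\R$. If $Y$ were a Brownian motion, $q_i$ would
thus be a continuous, periodic and positive function of $Y_i$. On $[i,i+1/4]$ the
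increments of $Y$ are within $\e$ of Brownian increments in conditional $L^2$
norm. Hence $q_i\geq c_0>0$ if $\e_1$ is small enough.

By \eqref{poisson},
\[
\sum_{i=1}^n\chi(Y_i)=\e v\sum_{i=0}^{n-1}q_i+R_n ,
\]
where $R_n$ is $\Pi f(Y_0)-\Pi f(Y_n)$ plus a sum of $n$ bounded martingale
differences. So $\E|R_n|\le C\sqrt n$. Let $J_n$ be the number of
$i\in\{1,\dots,n\}$ with $\dist(Y_i,\Z)\le\kappa$. By Lemma \ref{avoid},
$\E J_n\le Cn\kappa^{2m}$. If $v=\pm1$ and $|R_n|+2J_n<c_0\e n$, then
$(Y_1,\dots,Y_n)\in D^\pm$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Construction of the two solutions}

\begin{proof}[Proof of Theorem \ref{counter}]
For $k\geq2$ put $I_k=[2^{-k},2^{1-k}[$ and
\[
\kappa_k=2^{-k},\quad\e_k=2^{-(2m-1)k},\quad n_k=2^{4mk},\quad r_k=2^{-(2m+1/2)k}.
\]
Then $n_kr_k^2$ is the length of $I_k$, and the bound in Lemma \ref{read} is at
most $C_12^{-k}$ for some constant $C_1$. Choose $k_0\geq2$ with
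$2^{1-k_0}\le\tau$, $\e_{k_0}\le\e_1$ and $C_1\sum_{k\geq k_0}2^{-k}\le1/4$. Let
$\psi_k$ be the function of Lemma \ref{read} for $(n_k,\kappa_k)$, and set
\[
v_k(x)=\psi_k\Big(\big(r_k^{-1}x(2^{-k}+ir_k^2)\big)_{1\le i\le n_k}\Big).
\]
This functional depends only on the path over the closure of $I_k$. It is
Lipschitz with constant $2/\delta_k$, where
$\delta_k=\kappa_kr_k=2^{-(2m+3/2)k}$.

For $t\in I_k$ with $k\geq k_0$, define
\[
a(t,z,\gamma)=\big(A+\e_k\,v_{k+1}(\gamma(\cdot-t))\,G\big)\Big(\frac{t-2^{-k}}{r_k^2},\frac z{r_k}\Big),
\]
and set $a=1$ at all other times. This is a Borel function with values in
$[1/2,\Lambda]$. For $t\in I_k$,
\[
|a(t,z,\gamma)-a(t,z,\gamma')|\le2\e_k\min\{1,\|\gamma-\gamma'\|/\delta_{k+1}\}
\le2\e_k\delta_{k+1}^{-\beta}\|\gamma-\gamma'\|^\beta .
\]
The factor $\e_k\delta_{k+1}^{-\beta}$ is bounded in $k$, by the choice of $m$.

For $j\geq k_0$, let $a_j^\pm$ be obtained from $a$ by replacing $v_{j+1}$ with
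the constant $\pm1$ on $I_j$. Let $\P_j^\pm$ be a solution for $a_j^\pm$ starting
from $\eta=0$; it exists by Lemma \ref{comp}. We apply Lemma \ref{read} to
$Y_t=r_k^{-1}X_{2^{-k}+r_k^2t}$ for $k=j,j-1,\dots,k_0$. With $\P_j^\pm$-probability
at least $3/4$, all the corresponding $v_k(X)$ equal $\pm1$. Hence
$\pm\E_j^\pm v_{k_0}(X)\geq1/2$.

Since $a_j^\pm=a$ outside $I_j$, Lemma \ref{comp} shows that limit points
$\P^\pm$ of $(\P_j^\pm)$ exist and are solutions for $a$. The functional
$v_{k_0}$ is bounded and continuous, so
\begin{equation}\label{gap}
\E^+v_{k_0}(X)\geq1/2,\qquad\E^-v_{k_0}(X)\le-1/2 .
\end{equation}
Thus $\P^+\ne\P^-$.
\end{proof}

\section{Consequences for the representation of path dependent random variables}\label{last}

The hypotheses of Theorem \ref{main} are invariant under time shifts. So there is
a unique solution $\P^{s,\eta}$ starting from the window $\eta$ at any time $s$.

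\begin{prop}\label{proprep}
Under the hypotheses of Theorem \ref{main}, the solution has the representation
property. Suppose moreover that $b=0$, and let $h=\Phi(X_T(\cdot))$ with
$\Phi:B\to\R$ bounded and continuous. Then
$u(s,\eta)=\E^{s,\eta}[\Phi(X_T(\cdot))]$ is continuous on $[0,T]\times B$, and
under $\P^{0,\eta}$
\[
\E[h|\F_t]=u(t,X_t(\cdot))=u(0,\eta)+\int_0^t\xi_s\cdot dX_s,\qquad t\le T ,
\]
where $\xi_t=a(t,X_t,X_t(\cdot))^{-1}\frac d{dt}\big[u(\cdot,X_\cdot(\cdot)),X\big]_t$.
\end{prop}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Remark \ref{remJS}. Let
$(s_n,\eta_n)\to(s,\eta)$. For each window $\gamma$,
$a(s_n+\cdot,\cdot,\gamma)\to a(s+\cdot,\cdot,\gamma)$ in $L^1_{\rm loc}$. By Lemma
\ref{comp} and uniqueness, the laws of the time-shifted solutions converge
weakly. So $u$ is continuous.

Almost every conditional law of a solution, given the path up to time $t$, is a
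solution after time $t$. By uniqueness, $u(t,X_t(\cdot))$ is the corresponding
conditional expectation of $h$. This process is continuous, hence it is also an
$(\F_t)$-martingale. We apply the representation property to it, and identify
$\xi$ by taking the covariation with $X$.
\end{proof}

\begin{ese}
Let $d=1$ and consider
\[
dX_t=\ell(t,X_t)\,s(t,X_t(\cdot))\,dW_t .
\]
Here $\ell$ and $s$ are Borel, bounded and bounded away from zero, and $s$ is
Lipschitz in the window, uniformly in $t$. For instance $s$ may be a Lipschitz
function of the maximum over the window, of moving averages and of delayed
values. This is the form of path dependent volatility models with a leverage
function $\ell$, see \cite{Gu}. By Corollary \ref{cormain} and Proposition
\ref{proprep}, the law of $X$ is unique and every square integrable claim can be
replicated, without any regularity of $\ell$.
\end{ese}

\begin{rem}
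For the coefficient of Theorem \ref{counter}, \eqref{rep} fails even for a
bounded Lipschitz functional. Take the solution $\P=(\P^++\P^-)/2$ and
$h=v_{k_0}(X)$. A representation under $\P$ would also hold under
$\P^\pm\le2\P$. It would give $\E^+h=h_0=\E^-h$, which contradicts \eqref{gap}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BNP} M. Bergerhausen, P. Nikolaev and D. J. Pr\"omel. Non-uniqueness for
McKean--Vlasov SDEs with H\"older diffusion coefficients. arXiv:2610.15017, 2026.
\bibitem{BLT} B. Bouchard, G. Loeper and X. Tan. A $C^{0,1}$-functional It\^o's
formula and its applications in mathematical finance. \emph{Stochastic Process.
Appl.} 148:299--323, 2022.
\bibitem{BT} B. Bouchard and X. Tan. On the regularity of solutions of some
linear parabolic path-dependent PDEs. Preprint, 2023.
\bibitem{BK} M. Bramson and S. Kalikow. Nonuniqueness in $g$-functions.
\emph{Israel J. Math.} 84, 1993.
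\bibitem{DGR} C. Di Girolami and F. Russo. Generalized covariation and extended
Fukushima decompositions for Banach valued processes. Application to windows of
Dirichlet processes. arXiv preprint, 2011.
\bibitem{ETZ} I. Ekren, N. Touzi and J. Zhang. Viscosity solutions of fully
nonlinear parabolic path dependent PDEs: Part II. \emph{Ann. Probab.} 44, 2016.
\bibitem{FL} N. Frikha and L. Li. Weak uniqueness and density estimates for SDEs
with coefficients depending on some path-functionals. arXiv:1707.01295, 2017.
\bibitem{Gl} G. Glaeser. Racine carr\'ee d'une fonction diff\'erentiable.
\emph{Ann. Inst. Fourier} 13, 1963.
\bibitem{Gu} J. Guyon. Path-dependent volatility. \emph{Risk}, 2014.
\bibitem{Gy} I. Gy\"ongy. Mimicking the one-dimensional marginal distributions of
processes having an It\^o differential. \emph{Probab. Theory Related Fields} 71, 1986.
\bibitem{Han} Y. Han. Weak uniqueness for the stochastic heat equation with
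nondegenerate diffusion: the full H\"older regime. arXiv:2611.07310, 2026.
\bibitem{IN} K. It\^o and M. Nisio. On stationary solutions of a stochastic
differential equation. \emph{J. Math. Kyoto Univ.} 4, 1964.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic
Processes}. Second edition, Springer, 2003.
\bibitem{JO} A. Johansson and A. \"Oberg. Square summability of variations of
$g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} 10, 2003.
\bibitem{K69} N. V. Krylov. On It\^o's stochastic integral equations.
\emph{Theory Probab. Appl.} 14, 1969.
\bibitem{K80} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
\bibitem{K07} N. V. Krylov. Parabolic and elliptic equations with VMO
coefficients. \emph{Comm. Partial Differential Equations} 32, 2007.
\bibitem{K08} N. V. Krylov. \emph{Lectures on Elliptic and Parabolic Equations in
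Sobolev Spaces}. American Mathematical Society, 2008.
\bibitem{KS} A. Kulik and M. Scheutzow. Well-posedness, stability and
sensitivities for stochastic delay equations: a generalized coupling approach.
\emph{Ann. Probab.} 48, 2020. arXiv:1808.06050.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional
Diffusion Processes}. Springer, 1979.
\bibitem{Ts} B. S. Tsirelson. An example of a stochastic differential equation
having no strong solution. \emph{Theory Probab. Appl.} 20, 1975.
\end{thebibliography}

\end{document}
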